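\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\M{\mathbb M^3}
\newcommand\SO{\operatorname{SO}(3)}
\newcommand\dist{\operatorname{dist}}
\newcommand\e{\varepsilon}
\newcommand\cC{\mathcal C}
\newcommand\cK{\mathcal K}
\newcommand\oW{\overline W}
\newcommand\Wh{W_{\rm hom}}
\newcommand\ud{\,\mathrm d}

\title{General homogenization of open-cell foams at finite strain from 3D elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
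\maketitle

\begin{abstract}
We obtain a continuum theory for large deformations of open-cell foams as a $\Gamma$-limit of $3D$ nonlinear elasticity. The struts have length of order $\e$ and thickness of order $\e h$, where $\e,h\to0$. The energy is of order $h^4$, the square of the relative density. The stored energy may be infinite for non-positive determinant, and neither the material nor the shape of the struts has to be periodic. If the graph of the strut axes is periodic or stationary ergodic then, for any relation between $\e$ and $h$, a subsequence converges to a hyperelastic energy. This energy is infinite outside a compact convex set of gradients determined by the graph. For struts of one cross-section and one material the whole sequence converges, and the density is given by a cell problem for a network of inextensible Kirchhoff rods. For graphs without any stationarity, and $h^2\ll\e^3$, the limit is an integral functional restricted to a convex set of Lipschitz maps.
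\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the passage from $3D$ nonlinear elasticity to a continuum theory for open-cell foams and lattice materials, that is, for bodies made of many thin struts joined at their ends. The new feature is that the macroscopic strain is finite, so that the struts may buckle, coil or be pulled taut.

A single strut is well understood. In \cite{MM} the authors obtain Kirchhoff's theory of inextensible rods from the rigidity estimate of \cite{FJM02}. Periodic composite rods are treated in \cite{Neu}, and a junction of finitely many rods in \cite{TV}. In \cite{MV} Marohni\'c and Vel\v ci\'c show that no periodicity is needed: any sequence of composite rods has a subsequence which converges to a Kirchhoff rod.

When the number of struts tends to infinity, the rigorous theory is mostly linear; see \cite{CSJP,ZP,AS,GKOS}. In mechanics it is classical that the stresses in a foam which deforms by bending scale like the square of the relative density \cite{GA}. The response at finite strain is computed from cell problems for networks of beams, see \cite{VDP,GLTK} and the recent work \cite{VPK}. To our knowledge this procedure has not been derived from $3D$ nonlinear elasticity, even for periodic lattices.

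The available theorems on nonconvex homogenization do not cover the problem. In \cite{Bra,Mul87} polynomial growth is assumed. The same is true for the discrete networks in \cite{ACG,LK}, whereas our struts become inextensible. Unbounded nonconvex integrands with convex growth are homogenized in \cite{AHM} in the periodic case and in \cite{DG} in the random case. Convex growth, however, is incompatible with a frame indifferent energy which is infinite for $\det F\le0$.

We prove that the energies, divided by $h^4$, converge on a subsequence to
\[
I(u)=\int_\Omega\oW(x,\nabla u)\ud x\quad\text{if }u\in\cK,\qquad I(u)=+\infty\quad\text{otherwise},
\]
where $\cK$ is a closed convex set of Lipschitz maps. The lower bound is Theorem \ref{thm:lower} and the upper bound is Theorem \ref{thm:upper}. For periodic or ergodic graphs they hold for every relation between $\e$ and $h$, and $\cK=\{u:\nabla u\in\cC\}$ for a compact convex set $\cC$. For other graphs we need $h^2\ll\e^3$. Theorem \ref{thm:hom} justifies the cell problem for Kirchhoff rods, posed on large cells. For the diamond lattice we compute $\cC$ and the rate at which the density blows up at $\partial\cC$ (Proposition \ref{prop:diamond}).

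We take the method from \cite{MV}. There the strain of a rod is split into a curvature and a thin gradient. Both are truncated, and the rotation is rebuilt from the truncated curvature by an ordinary differential equation. The strain then becomes uniformly small, so that the behaviour of the material away from $\SO$ plays no role. The limit density is defined abstractly, by localized upper and lower limits which agree on a subsequence.

Two further ingredients are needed for a foam. First, the chord of any strut can be shortened by the factor $1-\tau$, with the end frames kept, at relative cost $O(\sqrt\tau)$. This creates the slack needed for gluing. It is a form of the radial upper semicontinuity which is a hypothesis in \cite{AHM,DG}. Secondly, a few struts may be overstretched, and we have to repair them without changing most of the others (Proposition \ref{prop:repair}). This is an analogue, on random graphs, of M\"uller's sharp truncation theorem \cite{Mul99}.

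We do not take self-contact into account. We also assume uniform bounds on lengths and angles, which excludes Poisson--Voronoi foams.

\subsection{Notation}
$\M$ is the space of $3\times3$ matrices, with scalar product $X\cdot F$. We write $x_\perp=(0,x_2,x_3)^t$, and $A\Subset A'$ if $\bar A$ is a compact subset of $A'$. The curvature $\kappa_R$ of $R\in W^{1,2}((0,\ell);\SO)$ is defined by $R^tR'x=\kappa_R\times x$. The Hardy--Littlewood maximal operator is $\mathcal M$. Unless stated otherwise, $c$ and $C$ depend only on $\Omega$ and on the data fixed in Section \ref{sec:frame}.

\section{Derivation of the model}

Let $\Omega\subset\R^3$ be a bounded connected open set with Lipschitz boundary. We first describe the foam in \emph{cell units}, in which the struts have length of order one and thickness of order $h$.

\subsection{General framework}\label{sec:frame}

We fix constants $\Lambda,\Lambda'\ge3$ and $0<\eta_1\le\eta_2$, and a monotone function $\mu:[0,\infty)\to[0,\infty]$ with $\mu(0+)=0$.

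\begin{definition}[Skeleton]
A skeleton is a graph $\Gamma$ in $\R^3$ whose edges are oriented closed segments $e=[v,w]$, of length $|e|$, such that:
\begin{enumerate}[(G1)]
\item $1/\Lambda\le|e|\le\Lambda$;
\item edges without a common vertex have distance at least $1/\Lambda$, and edges with a common vertex form an angle of at least $1/\Lambda$;
\item every ball of radius $\Lambda$ contains a vertex, and any two vertices $v,w$ are joined by a path of length at most $\Lambda|v-w|$ which stays within distance $\Lambda$ of $[v,w]$.
\end{enumerate}
A map $u$ from the vertices to $\R^3$ is \emph{short} on $e$ if $|u(w)-u(v)|\le|e|$. Otherwise $e$ is \emph{long} for $u$.
\end{definition}

The vertices are $\Lambda^{-2}$-separated and have bounded degree. By (G3), a map which is short on all edges within distance $\Lambda$ of a convex set is $\Lambda$-Lipschitz on the vertices in that set.

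\begin{definition}[Thickening]
An open set $U\subset\{\dist(\cdot,\Gamma)<h\}$ is an $h$-thickening of $\Gamma$ if the following holds at every point $q$ of every edge. We have $|U\cap B(q,h)|\ge h^3/\Lambda'$, and there is a Lipschitz domain $P(q)$, the image of $B(0,h)$ under a $\Lambda'$-bi-Lipschitz map, with
\[
U\cap B(q,3h)\subset P(q)\subset U\cap B(q,\Lambda'h).
\]
\end{definition}

An example is the set $\{\dist(\cdot,\Gamma)<h\}$ itself, for large $\Lambda'$. The definition also allows variable cross-sections and corrugated surfaces.

We always assume that $h$ is small. By (G2) we can fix $d\ge\Lambda'$ such that a point within $\Lambda'h$ of two different edges lies in $B(v,dh)$ for a common vertex $v$. For $e=[v,w]$ we set
\begin{gather*}
J_v=U\cap B(v,dh),\qquad U_e=U\cap\{\dist(\cdot,e)<h\},\\
N_e=U_e\cup J_v\cup J_w,\qquad S_e=U_e\setminus(J_v\cup J_w).
\end{gather*}
We call $J_v$ a joint and $S_e$ a strut. Different sets $N_e$ overlap only in a common joint. Moreover $P(q)\subset N_e$ for $q\in e$, and $ch^2\le|U_e|\le Ch^2$.

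\begin{definition}[Admissible material]
A Borel function $W:U\times\M\to[0,\infty]$ is admissible if, for a.e.\ $x$ and all $F,G\in\M$,
\begin{enumerate}[(W1)]
\item $W(x,RF)=W(x,F)$ for $R\in\SO$;
\item $W(x,F)\ge\eta_1\dist^2(F,\SO)$;
\item $|W(x,I+G)-Q(x,G)|\le\mu(|G|)|G|^2$, where $Q(x,\cdot)$ is a quadratic form with $0\le Q(x,G)\le\eta_2|G|^2$.
\end{enumerate}
\end{definition}

Let $\e_n,h_n\to0$. For each $n$ take a skeleton $\Gamma_n$, an $h_n$-thickening of it and an admissible material $W_n$. The vertices of $\e_n\Gamma_n$ are called \emph{nodes}. An edge $e$ of $\Gamma_n$ is said to be \emph{in} $A$ if $\e_ne\subset A$. The foam and its energy are
\[
\Omega_n=\bigcup_{e\text{ in }\Omega}\e_nN_e,\qquad
I_n(y)=\frac1{h_n^4}\int_{\Omega_n}W_n\Big(\frac x{\e_n},\nabla y\Big)\ud x,\quad y\in W^{1,2}(\Omega_n;\R^3).
\]
For $u\in C(\Omega;\R^3)$ we write $y_n\to u$ if $h_n^{-2}\int_{\Omega_n\cap A}|y_n-u|^2\to0$ for every $A\Subset\Omega$.

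Let $(T_z)_{z\in\Z^3}$ be an ergodic measure preserving action on a complete probability space $(\Xi,\mathbb P)$. An \emph{ergodic skeleton} is a family of skeletons $\Gamma(\xi)$, $\xi\in\Xi$, whose edges can be enumerated measurably and which satisfies $\Gamma(T_z\xi)=\Gamma(\xi)-z$. Periodic skeletons correspond to a space with one point.

\begin{assumption}\label{ass}
One of the following holds:
\begin{enumerate}[(A)]
\item $h_n^2/\e_n^3\to0$;
\item $\Gamma_n=\Gamma(\xi)$ for all $n$, where $\xi$ is a typical realization of an ergodic skeleton.
\end{enumerate}
\end{assumption}
The typical realizations form a set of full probability. It is specified in Section \ref{sec:erg} and depends only on the ergodic skeleton.

\subsection{Characterization of the energy of a strut}

In this section we use cell units and consider one edge $e=[v,w]$. For $y\in W^{1,2}(N_e;\R^3)$ put
\[
E_e=h^{-4}\int_{N_e}W(x,\nabla y),\qquad E_e'=h^{-4}\int_{S_e}W(x,\nabla y).
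\]
The constant in the rigidity estimate is invariant under dilations and uniform for uniformly bi-Lipschitz equivalent domains \cite{FJM02,FJM06}. Together with the Poincar\'e inequality, the estimate gives for each $q\in e$ a rigid motion $\rho_q(x)=u_q+R_q(x-q)$ with
\begin{equation}\label{rig}
\int_{P(q)}|\nabla y-R_q|^2+h^{-2}|y-\rho_q|^2\le C\int_{P(q)}\dist^2(\nabla y,\SO).
\end{equation}
At a vertex we use the same choice for all adjacent edges. We call $(p_e,R_v,R_w)$, with $p_e=u_w-u_v$, the \emph{end data} of $y$. If $y$ is a rigid motion on $J_v$, then this motion is $\rho_v$.

A rigid change of the reference coordinates preserves all assumptions. When working on a single edge we therefore take $v=0$ and $w=\ell e_1$. The next decomposition is of the type used in \cite{BG,MV}.

\begin{lemma}\label{lem:dec}
Let $E_e<\infty$. There are $R\in W^{1,2}((0,\ell);\SO)$ with $R(0)=R_v$, $R(\ell)=R_w$, a field $a\in L^2((0,\ell);\R^3)$ and a map $z$ such that $p_e=\int_0^\ell R(e_1+a)$ and, on $S_e$,
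\begin{gather}
y=u_v+\int_0^{x_1}R(e_1+a)+R(x_1)(x_\perp+z),\label{dec}\\
G:=R^t\nabla y-I=\big(a+\kappa_R\times(x_\perp+z)\big)\otimes e_1+\nabla z,\label{strain}\\
\int_0^\ell\big(|\kappa_R|^2+h^{-2}|a|^2\big)+h^{-4}\int_{S_e}\big(|G|^2+|\nabla z|^2+h^{-2}|z|^2\big)\le CE_e.\label{est}
\end{gather}
Furthermore
\begin{gather}
|p_e|\le|e|+Ch\sqrt{E_e},\qquad |p_e-R_v(w-v)|^2+|R_w-R_v|^2\le CE_e,\label{ends}\\
\int_{U_e}|y-u_v|^2\le Ch^2(1+E_e).\label{close}
\end{gather}
\end{lemma}
\begin{proof}
Divide $e$ by equidistant points $q_k$ with spacing $h'\in[h/2,h]$. Write $P_k,u_k,R_k,\rho_k$ for the objects at $q_k$, and let $D_k=\int_{P_k\cup P_{k+1}}\dist^2(\nabla y,\SO)$. Then $\sum D_k\le Ch^4E_e$. Both $P_k$ and $P_{k+1}$ contain $U\cap B(q_k,h)$, so \eqref{rig} gives
\[
|R_{k+1}-R_k|^2+h^{-2}|u_{k+1}-u_k-h'R_ke_1|^2\le Ch^{-3}D_k .
\]
Let $R$ be the piecewise geodesic interpolation of the $R_k$, and $\gamma$ the piecewise affine interpolation of the $u_k$. Put $a=R^t\gamma'-e_1$ and define $z$ by \eqref{dec}. Differentiation gives \eqref{strain}.

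Between $q_k$ and $q_{k+1}$ we have $h^2|\kappa_R|^2+|a|^2\le Ch^{-3}D_k$. The corresponding slice of $S_e$ lies in $P_k$, and there $|\gamma+Rx_\perp-\rho_k|^2\le Ch^{-1}D_k$. Hence the integral of $|G|^2+h^{-2}|z|^2$ over the slice is at most $CD_k$. We sum over $k$. The bound for $\nabla z$ then follows from \eqref{strain} and $|\kappa_R|\le C/h$. Finally, \eqref{ends} follows from \eqref{est}, and \eqref{close} follows from \eqref{rig}, since $U_e\subset\bigcup P_k$ and $|u_k-u_v|^2\le C(1+E_e)$.
\end{proof}

\begin{definition}[Strut function]
For $|p|\le|e|$ and $R_\pm\in\SO$, let $\varphi_e(p,R_-,R_+)$ be the infimum of $E_e$ over all $y$ with
\[
y=R_-(x-v)\text{ on }J_v,\qquad y=p+R_+(x-w)\text{ on }J_w .
\]
For $|p|>|e|$ we set $\varphi_e=+\infty$.
\end{definition}

From now on $\tau_0$ is a small constant, not larger than the one in Lemma \ref{lem:shorten}.

\begin{proposition}\label{prop:replace}
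For $0<\tau\le\tau_0$ and $M\ge1$ there are $\delta,h_0>0$ with the following property. If $h\le h_0$, $E_e\le M$ and $(p,R_-,R_+)$ is within $\delta$ of the end data of $y$, then
\[
\varphi_e((1-\tau)p,R_-,R_+)\le E_e'+C\sqrt\tau\,(1+E_e).
\]
The constant $C$ is independent of $\tau$ and $M$. The numbers $\delta,h_0$ are independent of the skeleton, the thickening and the material.
\end{proposition}
\begin{proof}
Here $o(1)$ denotes quantities which tend to zero with $h$, uniformly for fixed $\tau$ and $M$. By \eqref{ends} we have $(1-\tau)|p|\le\ell$ for small $\delta$ and $h$. Take $R,a,z$ from Lemma \ref{lem:dec} and write $\kappa=\kappa_R$.

\emph{Step 1: truncation.} On $S_e$ define
\[
m=h^{-1}\mathcal M(\chi_{S_e}|\nabla z|)+h^{-2}|z|+h^{-1}|a|+|\kappa|.
\]
By \eqref{est}, $\int_0^\infty2\lambda|\{m>\lambda\}|\ud\lambda=\int m^2\le Ch^2M$. Hence there is a level $\lambda\in[h^{-1/8},h^{-1/4}]$ with
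\begin{equation}\label{level}
\lambda^2|\{m>\lambda\}|\le Ch^2M/|\log h| .
\end{equation}
This choice, familiar from \cite{DMS}, replaces the equi-integrability used in \cite{MV}.

Let $d'=d+\Lambda'+1$. Let $\mathcal G$ be the set of Lebesgue points of $z$ in $S_e$ with $m\le\lambda$ and $d'h<x_1<\ell-d'h$. If $x,x'\in\mathcal G$ and $|x-x'|\le h$, both points lie in $P(x_1e_1)\subset S_e$. The pointwise maximal function inequality on a ball, transported to $P(x_1e_1)$, gives $|z(x)-z(x')|\le C\lambda h|x-x'|$. For points at larger distance we use $|z|\le\lambda h^2$. Consequently $z|_{\mathcal G}$ has an extension $\bar z$ to $\R^3$ with
\[
|\nabla\bar z|\le C\lambda h,\qquad|\bar z|\le C\lambda h^2,\qquad\bar z=0\text{ for }x_1\notin(dh,\ell-dh).
\]
Put $(\bar\kappa,\bar a)=(\kappa,a)$ at those points of $(d'h,\ell-d'h)$ where $|\kappa|+h^{-1}|a|\le\lambda$, and $(\bar\kappa,\bar a)=0$ elsewhere. Let $\bar G$ be the right hand side of \eqref{strain} formed with $\bar\kappa,\bar a,\bar z$. Then $|\bar G|\le C\lambda h$ on $S_e$, and $\bar G=G$ a.e.\ on $\mathcal G$. By \eqref{level},
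\[
h^{-4}\int_{S_e\setminus\mathcal G}|\bar G|^2\le CM/|\log h|+C\lambda^2h=o(1).
\]
Using (W1) and (W3) on $\mathcal G$ we obtain
\begin{equation}\label{trunc}
h^{-4}\int_{S_e}Q(x,\bar G)\le E_e'+o(1),\qquad h^{-4}\int_{S_e}|\bar G|^2\le CE_e+o(1).
\end{equation}

\emph{Step 2: reconstruction.} Let $\bar R$ be the rotation field with $\kappa_{\bar R}=\bar\kappa$ and $\bar R(0)=R_v$. We changed $\kappa$ on a set of length $o(1)$, so
\[
\|\bar R-R\|_{L^\infty}\le C\|\bar\kappa-\kappa\|_{L^1}=o(1).
\]
For small $\delta$ and $h$ we can thus apply Lemma \ref{lem:shorten} to $(\bar R,\bar a)$ on $(dh,\ell-dh)$, with the vector $p-dh(R_-+R_+)e_1/(1-\tau)$. Extend the resulting field $\tilde R$ by the constants $R_\pm$. Then $\int_0^\ell\tilde R(e_1+\bar a)=(1-\tau)p$, so
\[
\tilde y=\int_0^{x_1}\tilde R(e_1+\bar a)+\tilde R(x_1)(x_\perp+\bar z)
\]
is a competitor for $\varphi_e((1-\tau)p,R_-,R_+)$. On $S_e$ its strain $\tilde G$ satisfies $|\tilde G-\bar G|\le2h|\kappa_{\tilde R}-\bar\kappa|$. Hence
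\[
\|\tilde G\|_{L^\infty}=o(1),\qquad h^{-4}\int_{S_e}|\tilde G-\bar G|^2\le C\tau(1+E_e).
\]
The claim follows from (W3), \eqref{trunc} and the Cauchy--Schwarz inequality.
\end{proof}

\begin{corollary}\label{cor:S}
For every $\tau\in(0,1]$ there is $h_0(\tau)>0$ such that the following holds for $h\le h_0(\tau)$.
\begin{enumerate}[(S1)]
\item $\varphi_e(p,R_-,R_+)\ge c\,(|p-R_-(w-v)|^2+|R_+-R_-|^2)$, and $\varphi_e=+\infty$ for $|p|>|e|$. The value of $\varphi_e$ does not change if all arguments are multiplied from the left by one rotation.
\item $\varphi_e(p,R_-,R_+)\le C/\tau$ if $|p|\le(1-\tau)|e|$.
\item $\varphi_e((1-\tau)p,R_-,R_+)\le(1+C\sqrt\tau)\,\varphi_e(p,R_-,R_+)+C\sqrt\tau$ if $\tau\le\tau_0$.
\item $\varphi_e((1-\tau)p_e,R_v,R_w)\le E_e'+C\sqrt\tau(1+E_e)$ if $\tau\le\tau_0$ and $y$ is any deformation with $|p_e|\le(1+\tau/2)|e|$.
\end{enumerate}
\end{corollary}
\begin{proof}
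(S1) follows from \eqref{ends} and (W1). For (S2) take $R$ from Lemma \ref{lem:slack} and $y=\int_0^{x_1}Re_1+Rx_\perp$. For small $h$ this map is rigid on the joints, and its strain is at most $h|\kappa_R|\le Ch/\tau$. If $E_e\le\tau^{-3/2}$, then (S4) is Proposition \ref{prop:replace}. Otherwise we use $(1-\tau)|p_e|\le(1-\tau/2)|e|$ and (S2), which bounds the left hand side by $C/\tau\le C\sqrt\tau E_e$. Finally (S3) is (S4) for maps which are rigid on the joints.
\end{proof}

\subsection{Definition of the limit energy density}\label{sec:net}

This section uses only that the strut functions $\varphi^n_e$ satisfy (S1)--(S3) for $n\ge n(\tau)$. A \emph{configuration} $(u,R)$ assigns a vector and a rotation to each node. With $p_e=(u(\e_nw)-u(\e_nv))/\e_n$, its energy in $A$ is
\[
\Phi_n(u,R;A)=\e_n^3\sum_{e=[v,w]\text{ in }A}\varphi_e^n\big(p_e,R(\e_nv),R(\e_nw)\big).
\]
Uniform convergence of maps on nodes refers to their values at the nodes.

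Choose a uniformly Lipschitz partition of unity $(\theta_v)$ with $\theta_v(v)=1$ and $\theta_v=0$ outside $B(v,2\Lambda)$. We interpolate a configuration by
\[
\tilde u(x)=\sum_v\theta_v(x/\e_n)\big(u(\e_nv)+R(\e_nv)(x-\e_nv)\big).
\]
Let $x_0$ be a node with $|x-x_0|\le2\Lambda\e_n$. Summation along the paths in (G3) gives
\begin{multline}\label{interp}
|\nabla\tilde u(x)-R(x_0)|^2+\e_n^{-2}|\tilde u(x)-u(x_0)-R(x_0)(x-x_0)|^2\\
\le C\sum_{e\text{ in }B(x,C\e_n)}\big(|p_e-R(\e_nv)(w-v)|^2+|R(\e_nw)-R(\e_nv)|^2\big).
\end{multline}

For an open cube $D$ of side $r$, a matrix $F$ and $\delta>0$ we define
\begin{gather*}
K_n(F,\delta,D)=|D|^{-1}\inf\{\Phi_n(u,R;D):|u(x)-Fx|<\delta r\text{ at all nodes }x\in D\},\\
K^-=\liminf_{n\to\infty}K_n,\qquad K^+=\limsup_{n\to\infty}K_n .
\end{gather*}
Adding a constant to $u$ does not change the energy. Therefore
\begin{equation}\label{mono}
K_n(F',\delta',D)\le K_n(F,\delta,D)\quad\text{if }\delta'\ge\delta+|F-F'|.
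\end{equation}
Let $\cK_n$ be the set of maps in $C(\Omega;\R^3)$ with $|p_e|\le|e|$ for all edges in $\Omega$. We give $C(\Omega;\R^3)$ the topology of locally uniform convergence.

\begin{lemma}\label{lem:sub}
There is a subsequence along which $\cK_n$ converges in the sense of Kuratowski to a set $\cK$, and $K^+(F,3\delta,D)\le K^-(F,\delta,D)$ for all $F$, all $\delta$ and all dyadic cubes $D$.
\end{lemma}
\begin{proof}
The first claim is the compactness of Kuratowski convergence in separable metrizable spaces \cite{DM}. By a diagonal argument we may assume $K^+=K^-$ for dyadic $D$ and rational $F,\delta$. The second claim then follows from \eqref{mono}.
\end{proof}

We fix this subsequence. The set $\cK$ is closed and convex. It contains all $1$-Lipschitz maps, and its elements are locally $\Lambda$-Lipschitz. If short maps on the nodes converge locally uniformly to a continuous map $u$, even along a subsequence, then $u\in\cK$. Indeed, we obtain elements of $\cK_n$ by adding to $u$ small bumps centred at the nodes.

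Let $D_k(x)$ be the interior of the half-open dyadic cube of side $2^{-k}$ containing $x$. We define
\begin{equation}\label{defW}
\oW(x,F)=\sup_{\delta>0}\,\limsup_{k\to\infty}K^-(F,\delta,D_k(x)).
\end{equation}
By Lemma \ref{lem:sub}, $K^-$ may be replaced here by $K^+$. The limit functional is $I(u)=\int_\Omega\oW(x,\nabla u)$ for $u\in\cK$, and $I(u)=+\infty$ otherwise.

\begin{proposition}\label{prop:W}
The function $\oW$ is Borel. It is lower semicontinuous and frame indifferent in $F$, and for $\tau\le\tau_0$
\[
\oW(x,F)\ge c\dist^2(F,\SO),\qquad\oW(x,(1-\tau)F)\le(1+C\sqrt\tau)\oW(x,F)+C\sqrt\tau .
\]
If $u\in\cK$ and $0\le t<1$, then $\oW(x,t\nabla u(x))\le C/(1-t)$ for a.e.\ $x$.
\end{proposition}
\begin{proof}
Each $K_n(\cdot,\delta,D)$ is upper semicontinuous, so $\oW$ is Borel. Lower semicontinuity follows from \eqref{mono}, frame indifference from (S1), and the second inequality from (S3).

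Let $(u,R)$ be a competitor for $K_n(F,\delta,D)$ and let $D'$ be the concentric cube of half the side. By \eqref{interp} and (S1), $\int_{D'}\dist^2(\nabla\tilde u,\SO)\le C\Phi_n(u,R;D)$ for large $n$. The mean of $\nabla\tilde u$ over $D'$ is within $C\delta+o(1)$ of $F$. The rigidity estimate on $D'$ gives the first inequality.

For the last claim take $b_n\in\cK_n$ converging to $u$. Near a point of differentiability of $u$, test with $(tb_n+\text{const},I)$ and use (S2).
\end{proof}

\begin{lemma}\label{lem:glue}
Let $D$ be a cube of side $r$, let $\tau\le\tau_0$ and let $n\ge n(\tau,r)$. Suppose that $b$ is short on the edges in $D$, that $\Phi_n(g,R;D)<\infty$, and that $|g-b|\le\tau^3r$ at the nodes in $D$. Then there is a configuration $(u,R')$ which equals $((1-\tau)b,I)$ outside the concentric cube of side $(1-\tau^{3/2})r$ and satisfies
\[
\Phi_n(u,R';D)\le(1+C\sqrt\tau)\Phi_n(g,R;D)+C\sqrt\tau|D| .
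\]
\end{lemma}
\begin{proof}
Let $D'$ be the concentric cube of side $(1-2\tau^{3/2})r$. Take a cut-off function $\zeta$ which equals one on $D'$, vanishes outside the cube in the statement and satisfies $|\nabla\zeta|\le C\tau^{-3/2}/r$. Put $u=(1-\tau)(b+\zeta(g-b))$. Put $R'=R$ in $D'$ and $R'=I$ elsewhere.

Since $b$ and $g$ are short, every edge in $D$ satisfies
\[
|p_e|\le(1-\tau)(1+C\tau^{3/2})|e|\le(1-\tau/2)|e|.
\]
We apply (S3) to the edges in $D'$. To the other edges, whose number is at most $C\tau^{3/2}|D|\e_n^{-3}$, we apply (S2).
\end{proof}

The next proof follows the blow-up and covering arguments of \cite{FM,BFM}.

\begin{proposition}\label{prop:net}
\begin{enumerate}[(a)]
\item Let $A\subset\Omega$ be open and let $u_n\to u$ locally uniformly in $A$, with $u$ locally Lipschitz. Then $\liminf\Phi_n(u_n,R_n;A)\ge\int_A\oW(x,\nabla u)$ for any $R_n$. The same holds along subsequences.
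\item If $I(u)<\infty$, there are configurations $(u_n,R_n)$ with $u_n\to u$ locally uniformly and $\limsup\Phi_n(u_n,R_n;\Omega)\le I(u)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) We may assume that the energies converge to a finite limit. Place the energy of each edge at its midpoint. A subsequence of these measures converges weakly to a measure $\nu$ on $A$. Let $u$ be differentiable at $x$ and let $\delta>0$. For large $k$, and then large $n$, the map $u_n$ is, up to a constant, a competitor for $K_n(\nabla u(x),\delta,D_k(x))$. Hence
\[
\nu\big(\overline{D_k(x)}\big)\ge|D_k(x)|\,K^-(\nabla u(x),\delta,D_k(x)).
\]
It follows that $\mathrm d\nu/\mathrm dx\ge\oW(x,\nabla u(x))$ a.e.

(b) Fix $\tau\le\tau_0$, put $\delta=\tau^3/4$, and take $b_n\in\cK_n$ converging to $u$. For a.e.\ $x$ and all large $k$, the cube $D=D_k(x)\Subset\Omega$ has two properties. First, $u$ differs on $D$ from its affine approximation at $x$ by at most $\delta2^{-k}$. Secondly,
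\[
K^+(\nabla u(x),\delta,D)\le|D|^{-1}\int_D\oW(\cdot,\nabla u)+\tau .
\]
Finitely many disjoint cubes of this kind cover $\Omega$ up to measure $\tau^{3/2}$. In each of them take an almost minimizer for $K_n$, add a suitable constant, and glue it to $b_n$ by Lemma \ref{lem:glue}. Elsewhere use $((1-\tau)b_n,I)$. By (S2), the edges which are in none of the cubes contribute at most $C\sqrt\tau+o(1)$.

The resulting configurations have energy at most $(1+C\sqrt\tau)I(u)+C\sqrt\tau+o(1)$. They are within $C\tau^3$ of $(1-\tau)b_n$. We let $\tau\to0$ and take a diagonal sequence.
\end{proof}

\begin{remark}
The condition $u\in\cK$ does not follow from finiteness of the integral. Replace the edges of the cubic lattice periodically by broken lines with two segments, and add straight edges along the $x_1$-axis. Let $0\in\Omega$ and let $\lambda>1$ be close to one. Then $\oW(x,\lambda I)$ is bounded off the axis by (S2), but $x\mapsto\lambda x$ is not in $\cK$. A similar effect is known for supremal functionals \cite{GPP}.
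\end{remark}

\subsection{Characterization of short maps on ergodic skeletons}\label{sec:erg}

Let $\Gamma(\xi)$ be an ergodic skeleton. We use two ergodic theorems. By Birkhoff's theorem, if $f$ is a bounded stationary field, then almost surely $f(\cdot/\e)$ converges weakly$^*$ to its mean.

The second is the subadditive theorem \cite{AK,DMM}. Let $g$ be a stationary subadditive process on boxes with integer corners, with $0\le g(A)\le C|A|$. For a cube $D$ let $D_\e$ be the box obtained by rounding down the corners of $D/\e$. Then almost surely, for every cube $D$,
\[
\lim_{\e\to0}g(D_\e)/|D_\e|=\lim_{k\to\infty}k^{-3}\,\mathbb E\,g([0,k]^3).
\]
In this section the two theorems are applied countably many times. We call $\xi$ \emph{typical} if it lies outside all the exceptional null sets. The suprema and infima below are measurable by the measurable projection theorem.

For $X\in\M$ and a closed box $A$ put
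\[
H(X,A)=\max\Big\{\int_AX\cdot\nabla b:\ b\text{ is $\Lambda$-Lipschitz on $A$ and short on all }e\subset A\Big\}.
\]
This process is subadditive, since competitors can be restricted to smaller boxes. Its limit $\bar H(X)$ is Lipschitz and sublinear in $X$. Hence $\bar H$ is the support function of a compact convex set $\cC\subset\M$, which contains all matrices of operator norm at most one.

A \emph{corrector of slope} $F$ is a random $\Lambda$-Lipschitz map $B:\R^3\to\R^3$ which is short on all edges and satisfies
\[
B(T_z\xi,x)=B(\xi,x+z)-B(\xi,z),\qquad\mathbb E\int_{[0,1]^3}\nabla B=F .
\]
By Birkhoff's theorem, $\e B(x/\e)\to Fx$ locally uniformly.

\begin{lemma}\label{lem:C}
In case (B) the following holds.
\begin{enumerate}[(a)]
\item If the maps $b_n$ are short on the edges in an open set $A$ and converge locally uniformly to $u\in C(A;\R^3)$, then $\nabla u\in\cC$ a.e.\ in $A$. Moreover $K^-(F,\delta,D)=+\infty$ if $\dist(F,\cC)>C\delta$.
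\item The slopes of correctors form a dense subset of $\cC$.
\item $\cK$ is the set of Lipschitz maps with $\nabla u\in\cC$ a.e.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $D\Subset A$ be a cube. By (G3) and Kirszbraun's theorem, the nodal values of $b_n$ near $D$ have $\Lambda$-Lipschitz extensions. These converge uniformly to $u$ on $D$. Hence $\int_DX\cdot\nabla u\le|D|\bar H(X)$ for all $X$, which gives the first claim.

If $K^-(F,\delta,D)<\infty$, a subsequence of short competitors converges locally uniformly in $D$. The mean gradient of the limit belongs to $\cC$ and is within $C\delta$ of $F$.

(b) The slopes form a convex set, which is contained in $\cC$ by (a). It suffices to find, for each $X$, a slope with $X\cdot F=\bar H(X)$. Select measurably a maximizer $b_k^\xi$ for $H(X,[0,k]^3)$, and extend it by composing with the projection onto the cube. Put
\[
B_k(\xi,x)=k^{-3}\sum_{z\in\Z^3\cap[0,k)^3}\big(b_k^{T_{-z}\xi}(x+z)-b_k^{T_{-z}\xi}(z)\big).
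\]
These maps are $\Lambda$-Lipschitz. On bounded sets they are short and satisfy the shift identity, up to errors $O(1/k)$. Also
\[
\mathbb E\int_{[0,1]^3}X\cdot\nabla B_k=k^{-3}\,\mathbb E\,H(X,[0,k]^3)\to\bar H(X).
\]
The sequence is bounded in $L^2(\mathbb P\otimes\mathrm e^{-|x|}\mathrm dx)$. By Mazur's lemma, suitable convex combinations of its tails converge almost surely, locally uniformly in $x$. The limit is the required corrector.

We now fix a countable dense set $\mathcal D\subset\cC$ of slopes, with correctors $B_F$. For each rational $\eta>0$ we fix $F_1,\dots,F_m\in\mathcal D$ which are $\eta$-dense in $\cC$, and put $\psi_j(x)=B_{F_j}(x)-F_jx$. Composing a partition of unity with the projection onto $\cC$ gives Lipschitz functions $\lambda_j\ge0$ on $\M$ with
\begin{equation}\label{weights}
\sum_j\lambda_j=1,\qquad\Big|\sum_j\lambda_j(F)F_j-F\Big|\le\dist(F,\cC)+2\eta .
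\end{equation}

(c) One inclusion is (a). Let $\nabla u\in\cC$ a.e. Translate $u$ inwards near $\partial\Omega$, mollify, and combine the pieces by a partition of unity. Since $\cC$ is convex, this gives $\hat u\in C^\infty(\bar\Omega;\R^3)$ with $|\hat u-u|\le\eta$ and $\dist(\nabla\hat u,\cC)\le\eta$. By \eqref{weights}, the map $\hat u+\sum_j\lambda_j(\nabla\hat u)\,\e_n\psi_j(\cdot/\e_n)$ satisfies
\[
p_e=\sum_j\lambda_j(\nabla\hat u(\e_nv))\big(B_{F_j}(w)-B_{F_j}(v)\big)+O(\eta)+o(1),
\]
uniformly over the edges in $\Omega$. Hence $\hat u/(1+C\eta)\in\cK$. Since $\cK$ is closed, $u\in\cK$.
\end{proof}

We next remove a small number of long edges. The proof uses mollification with a variable radius, a device from \cite{SU}. The radius is large where there are many long edges, and also where the ergodic averages have not yet converged.

\begin{proposition}\label{prop:repair}
Assume (B). Let $A\Subset A'$ be bounded open sets and let $0<\tau<1$. Let $u_n:\R^3\to\R^3$ be uniformly Lipschitz, with $o(\e_n^{-3})$ long edges in $A'$. Then there are maps $g_n$ such that:
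\begin{enumerate}[(a)]
\item for large $n$, $g_n$ satisfies $|p_e|\le(1-\tau/2)|e|$ on all edges in $A$;
\item $g_n-(1-\tau)u_n\to0$ uniformly on $A$;
\item $g_n=(1-\tau)u_n$ at all but $o(\e_n^{-3})$ nodes in $A$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use cell units, and write $\e=\e_n$ and $u=u_n(\e\,\cdot)/\e$. Let $\mathcal L$ be the set of long edges contained in $A'/\e$. In this proof $C$ may depend on an integer bound for the Lipschitz constants.

\emph{Step 1: parameters.} Let $\eta$ be a small rational number, and take $F_j,\psi_j,\lambda_j$ as in \eqref{weights}. Choose $\eta'\in(0,\eta]$ with $\eta'\sum_j\operatorname{Lip}\lambda_j\le\eta$. Let $(X_i)$ be a finite $\eta$-net in the unit sphere of $\M$. Choose an integer $k\ge\Lambda/\eta$ such that the stationary fields $f_i(z)=k^{-3}H(X_i,z+[0,k]^3)$ have mean at most $\bar H(X_i)+\eta$. Let $\phi_\rho$ be a standard mollifier supported in $B(0,\rho)$, and let $\rho_0\ge k/\eta$ be an integer.

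A pair $(x,\rho)$ with $\rho\ge\rho_0$ is called \emph{crowded} if more than $\eta k^{-3}\rho^3$ edges of $\mathcal L$ meet $B(x,2\rho)$. It is called \emph{irregular} if, for some $i$ or $j$,
\[
\sum_{z\in\Z^3}\phi_\rho(x-z)f_i(z)>\bar H(X_i)+2\eta\quad\text{or}\quad\sup_{B(x,2\rho)}|\psi_j-\psi_j(x)|>\eta'\rho .
\]
Birkhoff's theorem shows that, for every $N$,
\begin{equation}\label{reg}
\text{the irregular pairs with }|x|\le N\rho\text{ have bounded }\rho .
\end{equation}
Define
\[
r(x)=\max\Big\{\rho_0,\ \sup\{2\rho-\eta|x-x'|:(x',\rho)\text{ crowded or irregular}\}\Big\}.
\]
Crowded pairs have $\rho=o(1/\e)$. Together with \eqref{reg}, this shows that $r$ is finite and that $\sup_{A/\e}r=o(1/\e)$. The function $r$ is $\eta$-Lipschitz. The pair $(x,r(x))$ is neither crowded nor irregular, since otherwise $r(x)\ge2r(x)$.

\emph{Step 2: the averaged gradient.} Put $F(x)=(\phi_{r(x)}*\nabla u)(x)$. We claim that, for large $n$,
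\begin{equation}\label{inC}
\dist(F(x),\cC)\le C\eta\qquad\text{for }x\in A/\e .
\end{equation}
With $\rho=r(x)$ we have
\[
X_i\cdot F(x)=\sum_z\phi_\rho(x-z)\,k^{-3}\int_{z+[0,k]^3}X_i\cdot\nabla u+O(k/\rho).
\]
Suppose that no long edge comes within distance $\Lambda$ of $z+[0,k]^3$. Then the values of $u$ at the vertices in this cube have a $\Lambda$-Lipschitz extension, which differs from $u$ by at most $C$ on the cube. So the mean of $X_i\cdot\nabla u$ over the cube is at most $f_i(z)+C/k$.

Each long edge affects at most $Ck^3$ cubes. Since $(x,\rho)$ is not crowded, the affected cubes have total weight at most $C\eta$. Since it is not irregular, $X_i\cdot F(x)\le\bar H(X_i)+C\eta$ for all $i$. This implies \eqref{inC}.

\emph{Step 3: an almost short map.} For a function $f$ write $\bar f(x)=(\phi_{r(x)}*f)(x)$, and set
\[
b=\bar u+\sum_j\lambda_j(F)\,(\psi_j-\bar\psi_j).
\]
Then $|b-u|\le Cr$. Let $e=[v,w]\subset A/\e$. The maps $u$ and $\psi_j$ are Lipschitz, $|r(w)-r(v)|\le C\eta$, $r\ge1/\eta$, and $(v,r(v))$ is not irregular. Therefore
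\begin{align*}
|\bar u(w)-\bar u(v)-F(v)(w-v)|&\le C\eta,&|\bar\psi_j(w)-\bar\psi_j(v)|&\le C\eta,\\
|F(w)-F(v)|&\le C/r(v),&|\psi_j(w)-\bar\psi_j(w)|&\le2\eta'r(v).
\end{align*}
With \eqref{weights}, \eqref{inC} and the choice of $\eta'$ this gives
\[
\Big|b(w)-b(v)-\sum_j\lambda_j(F(v))\big(B_{F_j}(w)-B_{F_j}(v)\big)\Big|\le C\eta .
\]
The correctors are short, so $|b(w)-b(v)|\le(1+C\eta)|e|$.

\emph{Step 4: gluing.} Let $Y$ be the union of $\{r>\rho_0\}$ and the edges of $\mathcal L$. Let $\zeta$ be an $(\eta/\rho_0)$-Lipschitz cut-off function which equals one within distance $\Lambda$ of $Y$ and vanishes at distance $2\rho_0/\eta$ or more. Put
\[
g=(1-\tau)(u+\zeta(b-u)).
\]
If $\zeta<1$ at an endpoint of $e\subset A/\e$, then $e$ does not meet $Y$. In that case $u$ is short on $e$, and $|b-u|\le C\rho_0$ on $e$. Thus $|g(w)-g(v)|\le(1-\tau)(1+C\eta)|e|$ for every $e\subset A/\e$. We fix $\eta$ with $C\eta\le\tau/2$. Then $g_n=\e g(\cdot/\e)$ satisfies (a) and (b).

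A vertex with $\zeta>0$ lies within $2\rho_0/\eta$ of an edge of $\mathcal L$, or in $B(x',4\rho/\eta)$ for a crowded or irregular pair $(x',\rho)$. The edges of $\mathcal L$ account for $o(\e^{-3})$ vertices. By Vitali's covering lemma the crowded pairs account for at most $C(\eta,k)\,\#\mathcal L=o(\e^{-3})$ vertices.

Let $\mathcal E(\rho_0)$ be the event that there is an irregular pair with $\rho\ge\rho_0$ and $|x'|\le5\rho/\eta$. By Birkhoff's theorem, the irregular pairs account for at most $(C|A'|\,\mathbb P(\mathcal E(\rho_0))+o(1))\e^{-3}$ vertices in $A/\e$. By \eqref{reg}, $\mathbb P(\mathcal E(\rho_0))\to0$ as $\rho_0\to\infty$. Letting $\rho_0$ tend to infinity slowly with $n$, we obtain (c).
\end{proof}

\subsection{Identification of the $\Gamma$-limit}

We return to the three-dimensional energies. The first two theorems hold along the subsequence of Lemma \ref{lem:sub}.

\begin{theorem}\label{thm:lower}
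Suppose that Assumption \ref{ass} holds.
\begin{enumerate}[(a)]
\item If $\sup_nI_n(y_n)<\infty$, there are constants $c_n$ and a Lipschitz map $u$ such that $y_n-c_n\to u$ on a subsequence.
\item If $y_n\to u$, then $\liminf_{n\to\infty}I_n(y_n)\ge I(u)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Apply \eqref{rig} to $y_n(\e_n\cdot)/\e_n$ at the vertices. This defines configurations $(u_n,R_n)$ by $u_n(\e_nv)=\e_nu_v$ and $R_n(\e_nv)=R_v$. We have
\begin{equation}\label{sums}
\e_n^3\sum_eE_e'\le I_n(y_n),\qquad\e_n^3\sum_eE_e\le CI_n(y_n).
\end{equation}
By \eqref{ends}, \eqref{close} and \eqref{interp}, for sequences of bounded energy and continuous $u$,
\begin{equation}\label{equiv}
y_n\to u\iff\e_n^3\sum_{\text{nodes in }A}|u_n-u|^2\to0\ \text{ for all }A\Subset\Omega\iff\tilde u_n\to u\text{ in }L^2_{\rm loc}.
\end{equation}
The same estimates bound $\nabla\tilde u_n$ in $L^2_{\rm loc}$. After subtracting constants, a subsequence of $\tilde u_n$ thus converges in $L^2_{\rm loc}$ to some $u$.

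Fix $\tau\le\tau_0$ and call an edge \emph{overstretched} if $|p_e|>(1+\tau/2)|e|$. By \eqref{ends} and \eqref{sums},
\begin{equation}\label{count}
\#\{\text{overstretched edges}\}\le C\tau^{-2}h_n^2\e_n^{-3}I_n(y_n).
\end{equation}
At distance $C\e_n$ from these edges, \eqref{interp} gives $|\nabla\tilde u_n|\le C$. The remaining set has vanishing measure, so $|\nabla u|\le C$.

(b) We may assume that $I_n(y_n)$ converges to a finite number $I_*$. Then $u$ is Lipschitz. Let $A\Subset A'\Subset\Omega$ be open. We claim that there are maps $g_n$ on the nodes such that
\begin{enumerate}[(i)]
\item $|p_e|\le(1-\tau/2)|e|$ on the edges in $A$, for large $n$;
\item $g_n\to(1-\tau)^2u$ uniformly on $A$;
\item $g_n=(1-\tau)^2u_n$ at all but $o(\e_n^{-3})$ nodes in $A$.
\end{enumerate}

In case (A), \eqref{count} shows that no edge is overstretched for large $n$. We take $g_n=(1-\tau)^2u_n$. These maps are short on all edges in $\Omega$, so they converge locally uniformly by \eqref{equiv} and (G3). In particular $(1-\tau)^2u\in\cK$.

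In case (B) we first make $u_n$ Lipschitz. Extend $u$ to a Lipschitz map on $\R^3$. Take a cut-off function $\zeta\in C_c^\infty(\Omega)$ equal to one near $\bar A'$, and put
\[
\hat u_n=u+\zeta(\tilde u_n-u),\qquad f_n=(|\nabla\hat u_n|-C_1)_+ .
\]
For a large constant $C_1$ we have $f_n\to0$ in $L^1(\R^3)$. The maps $\hat u_n$ are uniformly Lipschitz on $\{\mathcal Mf_n\le1\}$. If a node $x\in A'$ is outside this set, the mean of $f_n$ over some ball $B(x,\rho)$ exceeds one. If $\rho<\e_n$, there is an overstretched edge within $C\e_n$ of $x$. If $\rho\ge\e_n$, then $\mathcal Mf_n\ge1/8$ on $B(x,\e_n)$. By \eqref{count} and the weak type inequality, there are $o(\e_n^{-3})$ such nodes.

Extending from the other nodes, we obtain uniformly Lipschitz maps $u_n^*$ which agree with $u_n$ at all but $o(\e_n^{-3})$ nodes in $A'$. They converge to $u$ uniformly on $A$. Proposition \ref{prop:repair}, applied to $(1-\tau)u_n^*$, gives $g_n$. Since $A$ is arbitrary, Lemma \ref{lem:C} shows that again $(1-\tau)^2u\in\cK$.

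In both cases $u\in\cK$, because $\cK$ is closed. On an edge which is not overstretched, and at whose ends $g_n=(1-\tau)^2u_n$, we use (S3) and (S4). On the remaining $o(\e_n^{-3})$ edges we use (S2). By \eqref{sums} and Proposition \ref{prop:net}(a),
\[
\int_A\oW(x,(1-\tau)^2\nabla u)\le\liminf_{n\to\infty}\Phi_n(g_n,R_n;A)\le(1+C\sqrt\tau)I_*+C\sqrt\tau .
\]
We let $\tau\to0$, using Fatou's lemma and the lower semicontinuity of $\oW$. Then we let $A$ exhaust $\Omega$.
\end{proof}

\begin{theorem}\label{thm:upper}
Suppose that Assumption \ref{ass} holds and that $I(u)<\infty$. Then there are $y_n\to u$ with $\lim_{n\to\infty}I_n(y_n)=I(u)$.
\end{theorem}
\begin{proof}
Take $(u_n,R_n)$ from Proposition \ref{prop:net}(b). On each $N_e$ take a competitor for $\varphi_e^n$ which is optimal up to $1/n$, and translate it by $u_n(\e_nv)/\e_n$. These maps agree on common joints. After rescaling they define $y_n\in W^{1,2}(\Omega_n;\R^3)$ with $I_n(y_n)\le\Phi_n(u_n,R_n;\Omega)+C/n$. We have $y_n\to u$ by \eqref{equiv}, and Theorem \ref{thm:lower} gives the convergence of the energies.
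\end{proof}

We now identify $\oW$ for struts of one cross-section and one material. Let $\omega$ be a Lipschitz domain in the unit disc. Let $W_*$ be an admissible material independent of $x$, with quadratic form $Q_*$. Constants may now also depend on $\omega$.

\begin{assumption}\label{ass:cyl}
The skeleton is ergodic. Its edges carry measurable, stationary rotations $O_e$ with $w-v=|e|O_ee_1$. For every $n$, the strut $S_e$ is the part of $v+O_e((0,|e|)\times h_n\omega)$ outside $B(v,dh_n)\cup B(w,dh_n)$, and $W_n(x,F)=W_*(FO_e)$ on $S_e$.
\end{assumption}

The bending-torsion stiffness
\[
Q_0(\kappa)=\min_{a\in\R^3,\ \beta\in W^{1,2}(\omega;\R^3)}\int_\omega Q_*\big(a+\kappa\times x_\perp\,|\,\partial_2\beta\,|\,\partial_3\beta\big)
\]
is a positive definite quadratic form \cite{MM,MV}. The strut function of the Kirchhoff rod is
\begin{multline*}
\varphi_e^0(p,R_-,R_+)=\inf\Big\{\int_0^{|e|}Q_0(\kappa_R):\\
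R(0)=R_-O_e,\quad R(|e|)=R_+O_e,\quad\int_0^{|e|}Re_1=p\Big\}.
\end{multline*}
It satisfies (S1), and it satisfies (S2) and (S3) by Lemmas \ref{lem:slack} and \ref{lem:shorten}.

\begin{lemma}\label{lem:compare}
Under Assumption \ref{ass:cyl} there is $C_*$ such that, for $\tau\le\tau_0$, $n\ge n(\tau)$, all edges and all data,
\[
\varphi_e^0((1-\tau)p,R_-,R_+)\le(1+C_*\sqrt\tau)\,\varphi_e^n(p,R_-,R_+)+C_*\sqrt\tau .
\]
The same holds with $\varphi^0_e$ and $\varphi_e^n$ interchanged.
\end{lemma}
\begin{proof}
Fix $\tau$. Suppose that one of the inequalities fails along a subsequence, for edges $[0,\ell_ne_1]$ with $O_e=I$ and data $(p_n,R^n_\pm)$. Then $|p_n|\le\ell_n$, so both sides are bounded by (S2). We may assume that $\ell_n\to\ell$, and that the data and the values of the strut functions converge.

For the first inequality, apply Lemma \ref{lem:dec} to almost minimizers for $\varphi^n_e$. The rotation fields, extended by constants, converge weakly on a subsequence to a field $R$ which has the limit data. Put $\beta_n(x)=h_n^{-2}z_n(x_1,h_nx_2,h_nx_3)$. On $(s,\ell-s)\times\omega$, for any $s>0$, the strain \eqref{strain} becomes
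\[
G_n/h_n=\big(a_n/h_n+\kappa_n\times(x_\perp+h_n\beta_n)+h_n\partial_1\beta_n\,|\,\partial_2\beta_n\,|\,\partial_3\beta_n\big).
\]
By \eqref{est} its weak $L^2$ limit has the form $(a+\kappa_R\times x_\perp|\partial_2\beta|\partial_3\beta)$, with $a=a(x_1)$. We use (W3) on $\{|G_n|\le\sqrt{h_n}\}$, whose complement has vanishing measure, and then weak lower semicontinuity. This gives $\int_0^\ell Q_0(\kappa_R)\le\lim\varphi^n_e(p_n,R^n_\pm)$. Reparametrize $R$ linearly over $(0,\ell_n)$ and apply Lemma \ref{lem:shorten} with $a=0$. We obtain
\[
\varphi^0_e((1-\tau)p_n,R_\pm^n)\le(1+C\sqrt\tau)\int_0^\ell Q_0(\kappa_R)+C\sqrt\tau+o(1).
\]
For $C_*>C$ this is a contradiction.

For the second inequality, let $R$ be a weak limit of almost minimizers for $\varphi^0_e$. Then $e_0:=\int_0^\ell Q_0(\kappa_R)\le\lim\varphi_e^0(p_n,R^n_\pm)$. Approximate $R$ in $W^{1,2}$ by a smooth rotation field $\hat R$ which is constant near the ends. Choose smooth $a(x_1)$ and $\beta(x)$ which vanish near the ends and are almost optimal for $Q_0(\kappa_{\hat R})$. The maps
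\[
\int_0^{x_1}\hat R(e_1+h_na)+\hat R\big(x_\perp+h_n^2\beta(x_1,x_2/h_n,x_3/h_n)\big)
\]
extend rigidly to the joints. If the approximation is good enough and $n$ is large, their energy is at most $e_0+\tau$, and their end data are as close to $(p_n,R^n_\pm)$ as Proposition \ref{prop:replace} requires for $M=e_0+1$. That proposition gives the contradiction.
\end{proof}

\begin{theorem}\label{thm:hom}
Under Assumption \ref{ass:cyl} there is a deterministic function $\Wh$ such that the following holds almost surely. For all sequences $\e_n,h_n\to0$, Theorems \ref{thm:lower} and \ref{thm:upper} are valid without the extraction in Lemma \ref{lem:sub}, with $I(u)=\int_\Omega\Wh(\nabla u)$ for Lipschitz $u$ and $I(u)=+\infty$ otherwise. For every $F$,
\begin{multline}\label{cell}
\Wh(F)=\lim_{\delta\to0}\liminf_{k\to\infty}\frac1{k^3}\inf\Big\{\sum_{[v,w]\subset(0,k)^3}\varphi^0_{[v,w]}(u_w-u_v,R_v,R_w):\\
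R_v\in\SO,\ |u_v-Fv|<\delta k\Big\},
\end{multline}
and $\liminf$ may be replaced by $\limsup$. We have $\Wh=+\infty$ outside $\cC$, and
\[
c\dist^2(tF,\SO)\le\Wh(tF)\le\frac C{1-t}\qquad\text{for }F\in\cC,\ 0\le t<1 .
\]
\end{theorem}
\begin{proof}
Let $K_0^\pm$ be the quantities of Section \ref{sec:net} formed with $\varphi^0_e$, along an arbitrary sequence $\e_n\to0$. Affine maps need not be short, so we use correctors as boundary values. Fix $F'\in\mathcal D$ and a rational $\tau\le\tau_0$. For a half-open box $A$ with integer corners, let $g(A)$ be the infimum of the sum of $\varphi^0_e$ over the edges with midpoint in $A$. The infimum is taken over configurations which equal $((1-\tau)B_{F'},I)$ at all vertices within distance $\Lambda$ of $\R^3\setminus A$. This process is stationary and subadditive, and $g(A)\le C|A|/\tau$. Let $\bar g(F',\tau)$ be its limit. We define
\[
\Wh(F)=\liminf_{\mathcal D\ni F'\to F,\ \tau\to0}\bar g(F',\tau)\quad\text{for }F\in\cC,
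\]
and $\Wh=+\infty$ outside $\cC$.

Let $F\in\cC$ and let $D$ be a cube of side $r$. Divide $D$ into $j^3$ equal cubes and use almost minimizers for $g$ in the corresponding boxes. The resulting configuration is short. By (G3) it is, after rescaling, within $Cr/j+o(1)$ of $(1-\tau)F'x$. For large $j$ this shows $K_0^+(F,\delta,D)\le\bar g(F',\tau)$ whenever $|F-(1-\tau)F'|\le\delta/2$. Hence
\[
K_0^+(F,\delta,D)\le\Wh(F)\qquad\text{for all }\delta\text{ and }D.
\]
Conversely, let $|F-F'|\le\tau^3/4$. Lemma \ref{lem:glue}, with $b=\e_nB_{F'}(\cdot/\e_n)+\text{const}$, gives
\[
\bar g(F',\tau)\le(1+C\sqrt\tau)K_0^-(F,\tau^3/4,D)+C\sqrt\tau .
\]
Thus $K_0^\pm(F,\delta,D)\to\Wh(F)$ as $\delta\to0$, uniformly in $D$. For $F\notin\cC$ the same is true by Lemma \ref{lem:C}(a). This proves \eqref{cell}. It also shows that $\Wh$ is the density \eqref{defW} of the Kirchhoff network, so the bounds follow from Proposition \ref{prop:W} and Lemma \ref{lem:C}(c).

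Let $\oW$ be the density of the three-dimensional foam along any subsequence as in Lemma \ref{lem:sub}. Lemma \ref{lem:compare} gives
\[
\Wh((1-\tau)F)\le(1+C\sqrt\tau)\oW(x,F)+C\sqrt\tau,
\]
and the same with the two densities interchanged. Both are lower semicontinuous, so $\oW(x,\cdot)=\Wh$. The limit is therefore independent of the subsequence, and the whole sequence converges.
\end{proof}

The upper bound $C/(1-t)$ cannot be improved. Let $d_1,\dots,d_4$ be the vectors $\frac14(\pm1,\pm1,\pm1)$ with an even number of minus signs, and put $\ell=|d_i|$. Let $L$ be the lattice generated by their differences. The \emph{diamond skeleton} has the edges $[v,v+d_i]$, $v\in L$.

\begin{proposition}\label{prop:diamond}
For the diamond skeleton,
\[
\cC=\{F:\min_{b\in\R^3}\max_i|Fd_i+b|\le\ell\}.
\]
If $F\in\partial\cC\setminus\SO$, there is $c_F>0$ such that $\Wh(tF)\ge c_F/(1-t)$ for $t<1$ close to one. Consequently $\Wh$ is finite exactly on $\operatorname{int}\cC\cup\SO$.
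\end{proposition}
\begin{proof}
If $|Fd_i+b|\le\ell$ for all $i$, the map equal to $Fx$ on $L$ and to $Fx+b$ on $L+d_1$ is short. Hence $F\in\cC$. Conversely, take a competitor of finite energy in \eqref{cell} for the matrix $tF$. Let $\bar p_i$ be the mean of $u_{v+d_i}-u_v$ over those $v\in L$ whose four edges lie in the cube. Then $|\bar p_i|\le\ell$, and summation along lattice lines gives
\[
\bar p_i-\bar p_j=tF(d_i-d_j)+O(\delta).
\]
Since $\Wh(tF)<\infty$ for $F\in\cC$ and $t<1$, the formula for $\cC$ follows.

Let $F\in\partial\cC$ and let $b$ be optimal. Put $n_i=(Fd_i+b)/\ell$. By optimality there are convex weights $\sigma_i$, supported where $|n_i|=1$, with $\sum\sigma_in_i=0$. Hence $\sum\sigma_in_i\cdot\bar p_i=t\ell+O(\delta)$. Put
\[
\alpha=\min_{R\in\SO}\sum_i\sigma_i|Rd_i/\ell-n_i|^2 .
\]
If $\alpha=0$, then $\sum\sigma_id_i=0$, so all weights equal $1/4$. Then $Fd_i+b=Rd_i$ for all $i$, which gives $F=R$. Thus $\alpha>0$ for $F\notin\SO$.

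On a rod of type $i$ with $\sigma_i>0$ and chord $p$, the function $f=Re_1-n_i$ satisfies
\[
\|f\|_{L^2}^2=2(\ell-n_i\cdot p),\qquad|f(0)|^2\le\ell^{-1}\|f\|_{L^2}^2+2\|f\|_{L^2}\|\kappa_R\|_{L^2}.
\]
We multiply by $\sigma_i$, sum over $i$, average over $v$ and pass to the limit. This gives
\[
\alpha\le2(1-t)+C\sqrt{(1-t)\Wh(tF)},
\]
which is the lower bound. Proposition \ref{prop:W} then yields $\Wh(F)=+\infty$. Finally, $\Wh=0$ on $\SO$ by \eqref{cell}.
\end{proof}

\section{Appendix}

It remains to prove the two statements on framed curves used above. In both, $1/(2\Lambda)\le\ell\le\Lambda$ and $R_\pm\in\SO$.

\begin{lemma}\label{lem:shorten}
There are $\theta,\tau_0,C>0$ such that for $0<\tau\le\tau_0$ and $M\ge1$ there is $\delta>0$ with the following property. Let $\|\kappa_R\|_{L^2}^2\le M$, $\|a\|_{L^\infty}\le\theta$ and
\[
\Big|p-\int_0^\ell R(e_1+a)\Big|+|R_--R(0)|+|R_+-R(\ell)|\le\delta .
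\]
Then there is a rotation field $\tilde R$ with $\tilde R(0)=R_-$, $\tilde R(\ell)=R_+$, $\int_0^\ell\tilde R(e_1+a)=(1-\tau)p$ and
\[
\|\kappa_{\tilde R}-\kappa_R\|_{L^2}^2\le C\tau(1+\|\kappa_R\|_{L^2}^2),\qquad\|\kappa_{\tilde R}-\kappa_R\|_{L^\infty}\le CM .
\]
\end{lemma}
\begin{proof}
We look for $\tilde R=VR$ with a rotation field $V$. Then $|\kappa_{\tilde R}-\kappa_R|\le|V'|$.

\emph{Step 1: an almost straight arc.} Let $\nu$ be a unit vector, let $T:(0,1)\to\R^3$ satisfy $|T-\nu|\le2\theta$, and let $|q|\le\theta\tau$. We construct $V$ with
\[
V(0)=V(1)=I,\qquad|V'|\le C\sqrt\tau,\qquad\int_0^1VT=(1-\tau)\int_0^1T+q .
\]
Choose a unit vector $n\perp\nu$. In the span of $\sin(j\pi s)$, $j=1,\dots,4$, choose $f$ with $\int fT=0$ and $\int f^2=1$. For $b$ in the closed ball $\mathcal B$ of centre $-\tau\nu$ and radius $\tau/2$, let $V_b(s)$ be the rotation with rotation vector
\[
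\alpha(s)=\sqrt{-2b\cdot\nu}\,f(s)\,n+6s(1-s)\,\nu\times b .
\]
We have $V_bT=T+\alpha\times T+\frac12\alpha\times(\alpha\times T)+O(\tau^{3/2})$. The term of order $\sqrt\tau$ has integral zero. Therefore
\[
\Psi(b):=\int_0^1(V_b-I)T=(\nu\times b)\times\nu+(b\cdot\nu)\nu+O(\theta\tau+\tau^{3/2})=b+O(\theta\tau+\tau^{3/2}).
\]
For small $\theta$ and $\tau_0$, the continuous map $b\mapsto b-\Psi(b)-\tau\int T+q$ sends $\mathcal B$ into itself. Brouwer's theorem gives a fixed point $b$, and we take $V=V_b$. We fix $\theta\le1/(2\Lambda)$.

\emph{Step 2: the general case.} First multiply $R$ from the left by the geodesic from $R_-R(0)^t$ to $R_+R(\ell)^t$. This changes the curvature and the chord by at most $C\delta$. So we may assume that the end frames are correct.

Divide $(0,\ell)$ into intervals $I_i$, of lengths $\ell_i$, with $\theta/2\le\int_{I_i}(1+|\kappa_R|)\le\theta$. By the Cauchy--Schwarz inequality,
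\[
\sum_i\frac1{\ell_i}\le\frac4{\theta^2}\int_0^\ell(1+|\kappa_R|)^2\le C(1+\|\kappa_R\|^2_{L^2}).
\]
On each $I_i$ the field $T=R(e_1+a)$ is within $2\theta$ of a unit vector, so Step 1 applies after rescaling. On $I_1$ we take $q=(1-\tau)(p-\int_0^\ell T)/\ell_1$, which is allowed if $\delta\le c\tau/M$. On the other intervals we take $q=0$. The resulting field $V$ produces the chord $(1-\tau)p$. It satisfies $|V'|\le C\sqrt\tau/\ell_i$ on $I_i$, which gives both estimates.
\end{proof}

\begin{lemma}\label{lem:slack}
Let $0<\tau\le1$ and $|p|\le(1-\tau)\ell$. There is a rotation field $R$, equal to $R_-$ on $(0,\tau\ell/7)$ and to $R_+$ on $(\ell-\tau\ell/7,\ell)$, with $\int_0^\ell Re_1=p$ and $\|\kappa_R\|_{L^\infty}+\|\kappa_R\|_{L^2}^2\le C/\tau$.
\end{lemma}
\begin{proof}
Put $\lambda=\tau\ell/7$. Start with a path made of three pieces of length $\lambda$: the constant $R_-$, a geodesic from $R_-$ to $R_+$, and the constant $R_+$. Its chord $q$ satisfies $|q|\le3\lambda$. Choose a unit vector $\nu$ with $p-q=|p-q|\nu$.

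Let $Z=\operatorname{diag}(-1,-1,1)$. Take a path $P$ of length $\lambda/2$ from $R_-$ to $R_-Z$, with curvature at most $C/\lambda$, which passes through a frame with first column $\nu$. Then $P$ followed by $PZ$ is a loop at $R_-$ with zero chord. It contains frames with first columns $\nu$ and $-\nu$. Insert this loop after the first piece.

At the two frames just mentioned insert constant pieces of lengths $\frac12(\ell-4\lambda+|p-q|)$ and $\frac12(\ell-4\lambda-|p-q|)$, respectively. These lengths are nonnegative, because $|p-q|\le\ell-4\lambda$. The new path has length $\ell$ and chord $p$. Its curvature is at most $C/\lambda$ and vanishes outside a set of length $2\lambda$.
\end{proof}

\end{document}
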